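# Ground states of doped C₆₀ and C₇₀ in the extended Su-Schrieffer-Heeger model: Equatorial polarons and a hidden degeneracy of the trianion

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the global energy minima of the Su-Schrieffer-Heeger model of C₆₀ analytically. For every coupling $\lambda\le0.21$, which includes the physical value, the undoped molecule has a unique ground state, and it is icosahedral. At weak coupling, one or two added electrons or holes give exactly six ground states. They are polarons of $D_{5d}$ symmetry, with about 70% of the charge on an equatorial ring. Four or five electrons give exactly ten ground states of $D_{3d}$ symmetry. We allow a general bond potential and find the sharp anharmonicity at which these two symmetries are exchanged in the anions. With three electrons, the leading icosahedral anisotropy leaves six closed curves of minima, which are flat up to terms of order $\lambda^4$. The singly charged polarons survive weak Coulomb interactions. Consequences for optical absorption and for C₇₀ are given.

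## I. INTRODUCTION

A fullerene deforms when electrons are added or removed. Harigaya,¹ and independently Friedman² for electron doping, described this with the Su-Schrieffer-Heeger (SSH) model.³ By numerical iteration at $\lambda\approx0.2$, Harigaya found that one or two carriers gather on an equator of C₆₀, weaken the dimerization there, and pull two levels into the gap. He also found a threefold axis for four and five electrons, and only a center of inversion for three.⁴ Iteration cannot establish that these solutions are global minima, and it does not say why these symmetries occur.

The question is delicate for anions, because their linear Jahn-Teller energy does not depend on the orientation of the distortion.⁵ Nonlinear terms select $D_{5d}$ or $D_{3d}$, according to constants that Jahn-Teller theory takes as input.⁶ Density functional calculations give a difference below 2 meV, whose sign depends on the method.⁷ For the trianion, wells of $D_{2h}$ or $C_{2h}$ symmetry have been reported.⁷˒⁸ For cations the linear coupling already discriminates,⁹ and numerical searches give $D_{5d}$ for one hole and for a singlet pair.¹⁰ We know of no earlier proof identifying the ground states of the SSH model of C₆₀.

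In this paper we keep all 60 orbitals and all 90 bonds. First, we prove uniqueness for the undoped molecule at the physical coupling. Secondly, we determine the ground states of the ions at weak coupling, for a general bond potential. One constant, which we compute, controls all the open-shell anions. Thirdly, we find a residual continuous degeneracy of the trianion. Its generic point has only inversion symmetry, like the solution of Refs. 1 and 4.

The results for ions hold below a coupling threshold that we do not estimate. All decimals are rounded values of explicit algebraic numbers and can be checked from Tables I and II.

Section II gives the model and a reduction lemma. Section III treats C₆₀, Sec. IV treats C₇₀, and Sec. V lists what remains open.

## II. MODEL AND ANALYTICAL METHOD

We measure energy in units of the hopping $t_0$. Let $x_e=\alpha y_e/t_0$ be the relative change of hopping on bond $e$. For any vector $x$ on the bonds, let $\hat x$ be the symmetric matrix on the sites with entry $x_e$ on bond $e$. Let $L$ be the adjacency matrix and $\mu_1\ge\mu_2\ge\cdots$ the eigenvalues of $L+\hat x$. The one-electron energies are $-\mu_k$.

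With $N_c$ extra electrons and occupations $n_k=2,\dots,2,(1),0,\dots$, the adiabatic energy is

$$E(x)=-\sum_k n_k\mu_k+\frac1g\sum_eU(x_e),\qquad \sum_ex_e=0, \tag{2.1}$$

where $g=\pi\lambda=2\alpha^2/Kt_0$. A *ground state* is a global minimizer of $E$.

The SSH model has $U(x)=x^2$, and the parameters of Ref. 1 give $\lambda=0.204$. We allow any smooth potential

$$U(x)=x^2+cx^3+O(x^4),\qquad U(x)\ge u_0x^2,\quad u_0>0,$$

on a closed, possibly infinite, interval around zero.

The sites of C₆₀ are the ordered pairs $(v,v')$ of adjacent vertices of an icosahedron inscribed in the unit sphere. Pairs with the same $v$ form a pentagon of single bonds. A double bond joins $(v,v')$ to $(v',v)$. Write $L=S+J$ for the two kinds of bond, so that $J^2=1$.

Put $\varphi=(1+\sqrt5)/2$ and $\sigma=1/\varphi$. The eigenvalues of $S$ are $2,\sigma,-\varphi$. The spectrum of $sS+dJ$ is known¹¹ and is listed in Table I. At $s=d=1$ the highest occupied level is $H_u$, with $\mu=\sigma$. The lowest empty level is $T_{1u}$, with $\mu=-0.138564$.

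We call *the shell* the $H_u$ level if $-10\le N_c\le0$, and the $T_{1u}$ level if $1\le N_c\le6$. We use the following notation.

- The shell has eigenvalue $\mu_0$ and projector $P$, and $R=(1-P)(\mu_0-L)^{-1}$.
- $\gamma$ is twice the projector on the filled levels with $\mu>\mu_0$.
- $\mathcal O$ is the compact manifold of real symmetric matrices $\rho$ on the shell whose eigenvalues are the shell's occupation numbers.
- For $e=\langle ij\rangle$, $p_e(\rho)=\rho_{ij}$. For an orbital, $p(\psi)$ means $p(\psi\psi^T)$.
- $\Pi$ subtracts the mean over bonds, and $b(\rho)=\Pi p(\gamma+\rho)$.

The following lemma is a controlled form of the Öpik-Pryce elimination of the lattice.¹²

**Lemma.** *For small $g$ there are a smooth $I_h$-equivariant map $x(\rho,g)=gb(\rho)+O(g^2)$ and a smooth invariant function $e(\rho,g)$ on $\mathcal O$ with these properties. The ground states are exactly the $x(\rho,g)$ for which $\rho$ minimizes $e$. Their energy is $E(0)+g\min e$, and*

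$$e=-|b|^2+g\Big[c\sum_eb_e^3-Q(b)-{\rm Tr}(\rho\,\hat bR\hat b)\Big]+O(g^2). \tag{2.2}$$

*Here $Q$ is an invariant quadratic form. The coefficient of $g^k$ in $e$ is a polynomial in $\rho$ of degree at most $k+2$.*

*Proof.* The electronic energy is Lipschitz in $x$, so $E(x)\le E(0)$ forces $|x|\le Cg$. In this region the shell stays separated from the other levels.

The filled levels then contribute an analytic function, ${\rm const}-{\rm Tr}\,\gamma\hat x-Q(x)+O(x^3)$. The levels of the shell are the eigenvalues of an analytic, equivariant, real symmetric matrix

$$h(x)=\mu_0P+P\hat xP+P\hat xR\hat xP+O(x^3).$$

They contribute $\min_{\rho\in\mathcal O}[-{\rm Tr}\,\rho h(x)]$.

Exchange the minimizations over $x$ and $\rho$, and put $x=g\xi$. The energy minus $E(0)$, divided by $g$, is smooth in $(\xi,\rho,g)$. At $g=0$ it equals $|\xi|^2-2\xi\cdot b(\rho)$. For small $g$ it is therefore strictly convex on a fixed large ball. Its unique minimizer $\xi=b+O(g)$ is smooth by the implicit function theorem, and equivariant by uniqueness. Substitution gives Eq. (2.2).

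In the stationarity equation, the term of order $g^j$ has joint degree at most $j+1$ in $(\xi,\rho)$. By induction, the coefficient of $g^k$ has degree at most $k+1$ in $\xi$ and at most $k+2$ in $e$. ∎

We use one consequence repeatedly. Suppose that the first nonconstant term of $e$ has nondegenerate global minima which form one $I_h$ orbit. After subtracting a constant and rescaling, $e$ converges to this term in $C^2$. So $e$ has exactly one minimizer near each point of the orbit, and no others. By uniqueness, each has the symmetry of that point.

## III. UNDOPED AND DOPED C₆₀ MOLECULES

### A. Undoped and weakly-doped C₆₀

**Theorem 1.** *Let $U=x^2$, $N_c=0$ and $0<\lambda\le0.21$. There is exactly one ground state $x_*$. Its hoppings are $s=1-\varepsilon$ on all single bonds and $d=1+2\varepsilon$ on all double bonds, with $0<\varepsilon<0.05$. For every admissible $x$,*

$$E(x)-E(x_*)\ge\left(\frac1g-\frac32\right)|x-x_*|^2. \tag{3.1}$$

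Note that $g<0.66$, so the coefficient is positive.

*Proof.* (i) *Spectrum.* For $0\le\varepsilon\le0.05$, Table I gives these intervals:

| $T_{1g}$ | lower $T_{1u}$ | upper $H_u$ | upper $G_g$ | middle $H_g$ |
|---|---|---|---|---|
| $[-0.52,-0.38]$ | $[-0.27,-0.138]$ | $[0.618,0.67]$ | $[1,1.06]$ | $[1,1.56]$ |

All other levels are at least $1.56$ or at most $-1.08$. For $H_g$ this holds because the cubic is positive at $-1.1$, equals $4\varepsilon^2+12\varepsilon^3$ at $1$, and is negative at $1.56$. Exactly 30 levels exceed $0.24$.

(ii) *A stationary point.* Let $\Sigma=\sum_{k\le30}\mu_k$. In each level $\langle J\rangle=\partial\mu/\partial d$, and $s\langle S\rangle+d\langle J\rangle=\mu$. Hence

$$\frac{d\Sigma}{d\varepsilon}=\sum_{k\le30}\langle2J-S\rangle=\frac1s\Big(3\sum_{k\le30}\langle J\rangle-\Sigma\Big).$$

By Table I this is $7.51$ at $\varepsilon=0$ and $12.65$ at $\varepsilon=0.05$. So the derivative of $E=-2\Sigma+180\varepsilon^2/g$ is negative at $0$. At $0.05$ it is $18/g-25.3>0$.

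Choose a zero of the derivative between these points and call the configuration $x_*$. The gradient there is icosahedrally invariant, and our line is the only invariant direction with $\sum x_e=0$. Thus $x_*$ is stationary for all admissible variations.

(iii) *A global bound.* Put $H=L+\hat x_*-0.24$ and $x=x_*+\xi$. Since $L+\hat x$ is traceless, $2\Sigma\le{\rm Tr}|H+\hat\xi|$, with equality at $\xi=0$. Following Kennedy and Lieb,¹³ we use the concavity of ${\rm Tr}\sqrt{\cdot}$, here at the point $H^2$:

$${\rm Tr}|H+\hat\xi|\le{\rm Tr}|H|+{\rm Tr}(\hat\xi\,{\rm sgn}H)+\tfrac12{\rm Tr}(\hat\xi|H|^{-1}\hat\xi).$$

The linear terms in $E$ cancel by (ii). Each column of $\hat\xi$ is supported on the three neighbors of a site, and the squared norms of the columns sum to $2|\xi|^2$. It therefore suffices to show that $|H|^{-1}$, compressed to the three neighbors of any site, has norm below $3/2$.

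(iv) *The local norm.* Take the projector on a level of dimension $D$. Its diagonal entries are $D/60$, so its compression has norm at most $3D/60$.

We need a better bound for four levels. The mirror through the site splits the compression into an even $2\times2$ block and an odd $1\times1$ block. Their traces are

$$\frac D{60}\Big(1+\tfrac12\langle S^2\rangle\Big)\qquad\text{and}\qquad\frac D{60}\Big(2-\tfrac12\langle S^2\rangle\Big).$$

Since $S^2\ge\sigma^2$, the second is below $1.81D/60$.

For the first, use $s^2\langle S^2\rangle=\mu^2+d^2-2\mu d\langle J\rangle$. This is at most $d^2$ whenever $2d\langle J\rangle/\mu\ge1$. That condition holds for $T_{1g}$, where $\langle J\rangle=-1$. For a root of $\mu^2-\beta\mu-\delta=0$ it reads $2d\,\partial_d\delta\ge\mu(2\mu-\beta)$. By (i), it holds for $H_u$ ($2>1.57$), $G_g$ ($4>3.31$) and $T_{1u}$ ($4>0.86$). For these four levels the first trace is thus below $1.68D/60$.

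Finally, by (i),

$$|H|^{-1}\le0.7576+1.888\,(P_{H_u}+P_{T_{1u}})+0.856\,P_{T_{1g}}+0.559\,(P_{G_g}+P_{H_g}),$$

where the projectors refer to the five levels listed there. The required norm is at most

$$0.7576+\frac{1.81}{60}(8\times1.888+3\times0.856+4\times0.559)+\frac{15}{60}\times0.559<1.499.\quad∎$$

We turn to the ions. Define $c_*\approx1.216$ as the zero of the expression in Eq. (3.7) below.

**Theorem 2.** *Fix $U$ and let $g>0$ be sufficiently small.*

*(a) For $N_c=-1,-2$ there are exactly six ground states, of symmetry $D_{5d}$.*

*(b) For $N_c=1,2$ there are exactly six ground states of symmetry $D_{5d}$ if $c<c_*$, and exactly ten of symmetry $D_{3d}$ if $c>c_*$.*

*In the $D_{5d}$ states the excess electron density is $N_c\psi^2+O(g)$, where $\psi$ is the axial orbital of Table II. As $g\to0$, the twenty equatorial sites carry a fraction $(5+\sqrt5)/10=0.724$ of the holes, or $0.689$ of the electrons.*

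*Proof of (a).* Here $\rho=2P+N_c\psi\psi^T$, with $\psi$ a unit vector in the shell. Invariant quadratic forms in $\psi$ are constant, so

$$-|b|^2={\rm const}-N_c^2\sum_ep_e(\psi)^2.$$

The shell is parametrized isometrically by functions $u$ on the six fivefold axes with $\sum u_i=0$:

$$\psi_u(v,v')=\Big(\frac{\sigma}{24\sqrt5}\Big)^{1/2}\big[(u_{(1)}-u_{(-1)})+\varphi(u_{(2)}-u_{(-2)})\big]. \tag{3.2}$$

Here $u_{(j)}$ is the value on the axis through the $j$th neighbor of $v$, counted counterclockwise from $v'$. To check this, take $u^0=(5,-1,-1,-1,-1,-1)/\sqrt{30}$. The orbital vanishes on the site classes A and B of Table II. On (C, D) the eigenvalue equation has the matrix $\begin{pmatrix}-1&1\\1&0\end{pmatrix}$, with eigenvector $(1,\varphi)$ and eigenvalue $\sigma$. The rotated copies of this orbital span the shell.

By characters, the five-dimensional representation has $(70+15\cdot6-20\cdot2)/60=2$ independent quartic invariants. Thus, on the unit sphere,

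$$\sum_ep_e^2=\kappa_0+\kappa_1\sum_iu_i^4.$$

At $u^0$ we have $\sum u_i^4=7/10$ and

$$\sum p_e^2=(10\sigma^2+20+20\varphi^2)/2000=0.03809.$$

For a second point take $u_i=\pm1/\sqrt6$, positive on the three axes through one face. Then $\sum u_i^4=1/6$, and Table II gives

$$\sum p_e^2=\sigma^2(24+12\varphi^2+18\varphi^4+6\sigma^4)/6480=0.01059.$$

Hence $\kappa_1=0.0516>0$, and we must maximize $\sum u_i^4$.

If every $u_i^2\le7/10$, then $\sum u_i^4<7/10$. Otherwise, after relabeling, $u=u^0\cos\theta+\eta\sin\theta$ with $\eta$ a unit vector orthogonal to $u^0$ and $\cos^2\theta>0.84$. Expanding, and using $|\sum\eta_i^3|\le1$ and $\sum\eta_i^4\le1$, gives

$$\tfrac7{10}-\sum u_i^4\ge\sin^2\theta\,\big(1.2\cos^2\theta-0.74|\cos\theta\sin\theta|-0.3\sin^2\theta\big)\ge0.6\sin^2\theta .$$

So the six axial orbitals are the only maxima, and they are nondegenerate. The Lemma gives (a).

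*Proof of (b).* The shell consists of the orbitals

$$\psi_n(v,v')=Z^{-1/2}\,n\cdot(v'-tv),\qquad t=\sigma-\mu_0=0.756598,\quad Z=17.9144, \tag{3.3}$$

with $n\in\mathbb R^3$. This follows because the two common neighbors of $v$ and $v'$ sum to $\sigma(v+v')$.

(i) *Form of the anisotropy.* Write $\rho=(N_c/3)P+M$, with $M$ a traceless symmetric $3\times3$ matrix. These matrices form the five-dimensional irreducible representation. Every invariant of degree at most two is therefore constant on $\mathcal O$. This includes $|b|^2$ and $Q(b)$.

There are $(35+15\cdot3+20\cdot2)/60=2$ cubic invariants. We take ${\rm Tr}M^3$, which is constant on $\mathcal O$, and

$$f(M)=\sum_{i=1}^6(a_i^TMa_i)^3,$$

where the $a_i$ are unit vectors along the fivefold axes. Thus, for all $1\le N_c\le5$,

$$e={\rm const}(g)-g\,w\,f(M)+O(g^2). \tag{3.4}$$

The number $w$ is independent of $N_c$, because the cubic part of the bracket in Eq. (2.2) is.

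For $N_c=1,2$ we have $M=N_c(nn^T-\frac13)$ with $|n|=1$. Then $f=N_c^3f_1(n)$, where

$$f_1(n)=\sum_i\big[(a_i\cdot n)^2-\tfrac13\big]^3.$$

Its values on the fivefold, twofold and threefold axes are

$$f_1=64/225,\qquad 10/225,\qquad 0. \tag{3.5}$$

It is classical that there are no other critical points. Indeed, at a critical point the Jacobian of the basic invariants of degrees 2, 6 and 10 vanishes, so the point lies on a mirror. On a mirror $f_1$ is a cubic in $\cos2\theta$, with at most six critical directions. These are the six rotation axes in that plane.

The maxima and minima are nondegenerate. By symmetry their Hessians are multiples of the identity. The trace is $-42(f_1-\bar f_1)\ne0$, since $f_1$ minus its mean $\bar f_1$ is a spherical harmonic of degree six.

(ii) *The constant $w$.* Take $N_c=1$ and $\psi=\psi_n$. Up to a constant, the bracket in Eq. (2.2) is

$$c\sum_ep_e(\psi)^3-\langle z,Rz\rangle,\qquad z_i=\psi_i\sum_{j\sim i}\psi_j^2. \tag{3.6}$$

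We evaluate it on a fivefold and on a threefold axis. We use Table II, and omit the common factor $Z^{-3}$.

The vector $z$ is cubic in $n$, and ${\rm Sym}^3T_{1u}=T_{1u}+T_{2u}+G_u$. Its $T_{1u}$ part is therefore linear in $n$ on the sphere, and contributes a constant.

The axial $T_{2u}$ functions are $F(v)$ and $F(v')$. Here $F$ is an odd function of the height $n\cdot v$. In the notation of Table II, $F(1)=1$ and $F(r)=-r$ on the fivefold axis, while $F(h_1)=h_2$ and $F(h_2)=-h_1$ on the threefold axis. In both cases

$$LF(v)=2F(v)+F(v'),\qquad LF(v')=-\sigma F(v)-\varphi F(v').$$

The two functions have squared norm $20$ and overlap $-20r$. The quadratic form of $\mu_0-L$ in this basis is

$$\mathsf K=20\begin{pmatrix}-1.69135&-0.04360\\-0.04360&1.20308\end{pmatrix}.$$

The overlaps with $z$ are $\zeta=(5.4170,-8.1335)$ on the fivefold axis, and $\zeta/3$ on the threefold axis. The contributions $\zeta^T\mathsf K^{-1}\zeta$ are $1.9745$ and $0.2194$, respectively.

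There is no axial $G_u$ function on the fivefold axis. On the threefold classes 1–6 there are two:

$$G_1=(1,0,-2,-1,1,0),\qquad G_2=(-1,1,0,0,1,-2).$$

They are orthogonal with squared norm $60$, and $LG_1=-2G_2$, $LG_2=-2G_1-G_2$. Their overlaps with $z$ are $\zeta_1=1.0029$ and $\zeta_2=-2.1084$. They contribute

$$\frac{(\mu_0+1)\zeta_1^2-4\zeta_1\zeta_2+\mu_0\zeta_2^2}{60(\mu_0^2+\mu_0-4)}=-0.0352.$$

Finally, $\sum p_e^3$ is $-0.0820$ on the fivefold axis and $-1.5547$ on the threefold axis. Subtracting the two values of Eq. (3.6) and using Eq. (3.5), we find

$$\frac{64}{225}\,w=\frac{1.7903-1.4727\,c}{Z^3}=3.114\times10^{-4}\Big(1-\frac c{c_*}\Big). \tag{3.7}$$

For $w>0$ the minima of Eq. (3.4) are the six fivefold axes. For $w<0$ they are the ten threefold axes. The Lemma gives (b).

In both cases the ground-state density matrix is $\gamma+\rho+O(g)$, which gives the stated densities. ∎

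The other features of the polaron now follow. Relative to the undoped ground state, the bonds change by $gN_c\Pi p(\psi)+O(g^2)$. The change is largest on the equatorial ring. There the difference between double-bond and single-bond hoppings falls by $0.069\,gN_c$ for electrons and by $0.072\,g|N_c|$ for holes.

Let $\psi^e$ and $\psi^h$ be the two fivefold orbitals of Table II, of symmetry $a_{2u}$ and $a_{1u}$. Then

$$|\Pi p(\psi^e)|^2=0.0261,\qquad|\Pi p(\psi^h)|^2=0.0370,\qquad\Pi p(\psi^e)\cdot\Pi p(\psi^h)=-0.0269.$$

The last sign makes *both* nondegenerate levels enter the gap, for either kind of carrier. In units of $g|N_c|t_0$, electron doping lowers $a_{2u}$ by $0.052$ and raises $a_{1u}$ by $0.054$. Hole doping lowers $a_{2u}$ by $0.054$ and raises $a_{1u}$ by $0.074$.

The energy differences that decide the anion's symmetry are tiny, so one might expect any Coulomb term to overturn them. This does not happen.

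**Corollary.** *Add a real, number-conserving interaction $W$ that is independent of $x$ and invariant under $I_h$ and spin rotations, such as a Hubbard term. Let $c\neq c_*$. There are $W_0,g_0>0$ such that the number and symmetry of the ground states for $N_c=\pm1$ are unchanged whenever $\|W\|<W_0$ and $g<g_0$. No relation between $\|W\|$ and $g$ is required.*

*Proof.* At $x=0$ and $S_z=\frac12$, the lowest many-electron level is an isolated $T_{1u}$ or $H_u$ multiplet. It remains so for small $W$. Repeat the Lemma with the effective matrix on this multiplet, and with $\rho$ a rank-one projector. The counting of invariants is unchanged. The leading anisotropy is therefore still a multiple of $\sum u_i^4$, or of $gf_1$. The coefficients are continuous in $W$ and nonzero at $W=0$, and the remainders are uniform. ∎

### B. Heavily-doped C₆₀

**Theorem 3.** *Fix $U$ with $c\ne c_*$, and let $g>0$ be sufficiently small.*

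*(a) For $N_c=6$ and $-10$ there is one ground state, and it is icosahedral. For $N_c=-8,-9$ there are exactly six, of symmetry $D_{5d}$.*

*(b) For $N_c=4,5$ there are exactly ten ground states of symmetry $D_{3d}$ if $c<c_*$, and exactly six of symmetry $D_{5d}$ if $c>c_*$.*

*(c) For $N_c=3$ there is a set $\Gamma\subset\mathcal O$, consisting of six disjoint closed curves, such that the $\rho$ of every ground state is within $O(g)$ of $\Gamma$. Every configuration $x(\rho,g)$ with $\rho\in\Gamma$ has energy within $O(g^4)$ of the ground state. All but finitely many points of $\Gamma$ have only inversion symmetry.*

For comparison, the energy varies over the whole of $\mathcal O$ at order $g^2$.

*Proof.* (a) For $N_c=6,-10$, the manifold $\mathcal O$ is a point. For $N_c=-8,-9$ we have $\rho=(N_c+10)\psi\psi^T$, and the proof of Theorem 2(a) applies.

(b) Here $M=-(6-N_c)(nn^T-\frac13)$. Since $f$ is odd, the two kinds of axis exchange roles in Eq. (3.4).

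(c) Now $M$ has eigenvalues $(1,0,-1)$. Equivalently, ${\rm Tr}M^2=2$ and ${\rm Tr}M^3=0$. Suppose $w>0$; otherwise replace $M$ by $-M$. We must maximize $f$.

The axes $a_i$ are the normalized cyclic permutations of $(0,1,\pm\varphi)$. Replacing $\varphi$ by $-\sigma$ gives the axes $a_i'$ of a second icosahedron, with $a_i'\cdot a_j'=-a_i\cdot a_j=\pm1/\sqrt5$ for $i\ne j$. This conjugation is classical.¹⁴ Put $y_i=a_i^TMa_i$, so that $\sum y_i=0$. Then

$$M=\tfrac54\sum_iy_i\,a_ia_i^T,\qquad\text{and we define}\qquad M'=\tfrac54\sum_iy_i\,a_i'a_i'^T .$$

The map $M\mapsto M'$ is an equivariant isometry of the traceless matrices, and $a_i'^TM'a_i'=y_i$.

Expand ${\rm Tr}M^3$ and ${\rm Tr}M'^3$ in the $y_i$. Terms with three distinct indices have opposite signs in the two sums. In each sum the remaining terms are

$$\Big(\frac54\Big)^3\Big(\sum_iy_i^3+\frac35\sum_{i\ne j}y_i^2y_j\Big)=\frac{25}{32}\sum_iy_i^3.$$

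We obtain the identity

$$\frac{25}{16}f(M)={\rm Tr}M^3+{\rm Tr}M'^3. \tag{3.8}$$

On $\mathcal O$ the first term vanishes. The eigenvalues of $M'$ can be written $\frac2{\sqrt3}\cos(\chi+2\pi k/3)$ with $0\le\chi\le\pi/3$. Hence

$$f(M)=\frac{32}{25\sqrt3}\cos3\chi\qquad\text{on }\mathcal O. \tag{3.9}$$

The value $\chi=0$ means $M'=\sqrt3(\nu\nu^T-\frac13)$ for a unit vector $\nu$. By Eq. (3.8), such a matrix comes from a point of $\mathcal O$ exactly when

$$\sum_i\big[(a_i'\cdot\nu)^2-\tfrac13\big]^3=\frac{32}{225}. \tag{3.10}$$

The left side is the function $f_1$ of the second icosahedron. By Eq. (3.5), $32/225$ is a regular value between the saddles and the maxima. Up to the sign of $\nu$, the solutions form six ovals, one around each fivefold axis. They define $\Gamma$, which is thus the exact set of maximizers of $f$.

Next we control higher orders. The distance of $M'$ from the surface $\chi=0$ is comparable to $\chi$. Since the value in Eq. (3.10) is regular, a point of $\mathcal O$ is within $O(\chi)$ of $\Gamma$. By Eq. (3.9), $\max f-f\ge k\Delta^2$, where $\Delta$ is the distance to $\Gamma$ and $k>0$.

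By the Lemma, the coefficient of $g^2$ in $e$ is an invariant of degree at most four in $M$. On the surface $\chi=0$ it is an icosahedral invariant of degree at most eight in $\nu$. The basic invariants have degrees 2, 6 and 10, so on the unit sphere it is an affine function of the sextic in Eq. (3.10). It is therefore constant on $\Gamma$.

Consequently $e=e_\Gamma(g)+O(g^3)$ on $\Gamma$, with $e_\Gamma$ independent of the point. On all of $\mathcal O$,

$$e\ge e_\Gamma(g)+g|w|k\Delta^2-Cg^2\Delta-Cg^3 .$$

A minimizer thus has $\Delta=O(g)$, and $\min e=e_\Gamma+O(g^3)$. Multiplication by $g$ gives the energy statement.

Inversion fixes every $\rho$. A nontrivial rotation fixes $M$ only if $\nu$ lies on a rotation axis or in a mirror plane. This happens at finitely many points of $\Gamma$. ∎

For the SSH model, $c=0$. The sequence $D_{5d},D_{5d},\Gamma,D_{3d},D_{3d},I_h$ for $N_c=1,\dots,6$ then agrees with the numerical patterns of Ref. 4.

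A generic point of $\Gamma$ has 45 inequivalent bonds, the number found in Ref. 1. This suggests that the iteration there stopped somewhere along the nearly flat curve. The $D_{2h}$ orientations have $|f|=6/(5\sqrt5)=0.537$, below the maximum $0.739$, and are excluded.

The proof of (c) uses the model only through the Lemma and $w\ne0$. It therefore applies to any half-filled icosahedral triplet whose energy has an expansion of the same form.

### C. Optical absorption

The symmetry of the $D_{5d}$ polarons gives an exact polarization rule for their low-energy absorption. Transitions within a shell are forbidden by parity.

For electrons, the next level $T_{1g}$ splits into $a_{2g}+e_{1g}$. Only $a_{2u}\to e_{1g}$ is dipole allowed. For holes, the neighboring levels $G_g+H_g$ split into $a_{1g}+2e_{1g}+2e_{2g}$. Only $e_{1g}\to a_{1u}$ is allowed.

In both cases the absorption is polarized in the plane of the ring. As $g\to0$ the photon energies tend to $0.243\,t_0$ and $0.382\,t_0$. For $t_0=2.5$ eV these are $0.61$ and $0.95$ eV, near the peaks at about $0.7$ and $1$ eV in Ref. 1.

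## IV. UNDOPED AND DOPED C₇₀ MOLECULES

The Lemma holds for any cage, with its own point group. In the Hückel spectrum of C₇₀, the 35th and 36th levels are nondegenerate, with $\mu=0.529$ and $0$.¹⁵ For $|N_c|\le2$ the manifold $\mathcal O$ is therefore a point. At small $g$ there is exactly one ground state, with the full $D_{5h}$ symmetry. The excess density is again $N_c\psi^2+O(g)$.

Both orbitals are odd under the equatorial mirror, so they vanish on the ten belt atoms. The two caps have the site classes A–D of C₆₀, with the double bonds between D sites removed.

The electron orbital is odd under the vertical mirrors. It obeys $\mu\psi_{\rm C}=\psi_{\rm D}-\psi_{\rm C}=-\mu\psi_{\rm D}$. At $\mu=0$ it has weight exactly $1/40$ on each C and D site.

The hole orbital is even under these mirrors. Its amplitudes on A–D are proportional to $(1,-1.471,-0.889,1.889)$, which gives weight $0.030$ on each D site. This accounts for the relation between the two molecules noticed in Ref. 1: the carrier favors the D sites and avoids the inserted belt.

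## V. CONCLUDING REMARKS

We have proved that undoped C₆₀ has a unique ground state in the SSH model at the physical coupling. At weak coupling the equatorial polaron is the true ground state for one or two carriers.

For holes the linear coupling selects this polaron, whatever the anharmonicity. For electrons it is selected by virtual transitions to the $T_{2u}$ levels, and it gives way to a trigonal distortion at $c=c_*$. The symmetry of the anion thus depends on a term that the SSH model omits. This is consistent with the sensitivity seen in first-principles work.⁷

Several questions remain open. We have not proved that the results for ions extend to $\lambda=0.2$. We have not classified the charges $-7\le N_c\le-3$, or determined which points of $\Gamma$ are selected at order $g^4$. The Corollary does not cover two carriers, where repulsion can favor a triplet.¹⁰ The lattice is classical throughout.

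## TABLES

**TABLE I.** Spectrum of $sS+dJ$. The levels given by $(\beta,\delta)$ are the roots of $\mu^2-\beta\mu-\delta=0$. The $H_g$ levels are the roots of

$$\mu^3-(s+d)\mu^2-(3s^2-2sd+d^2)\mu+d^3-sd^2+s^2d+2s^3=0.$$

The remaining levels are $T_{1g}$ at $\sigma s-d$ and $T_{2g}$ at $-\varphi s-d$. The last two columns give $(\mu,\langle J\rangle)$ for the occupied root, summed over both occupied roots for $H_g$.

| Level | Dimension | $\beta$ | $\delta$ | $\varepsilon=0$ | $\varepsilon=0.05$ |
|---|---|---|---|---|---|
| $A_g$ ($\mu=2s+d$) | 1 | | | 3, 1 | 3, 1 |
| $T_{1u}$ | 3 | $\varphi^2s$ | $d^2+\sigma sd-2\sigma s^2$ | 2.7566, 0.9043 | 2.7558, 0.9216 |
| $T_{2u}$ | 3 | $\sigma^2s$ | $d^2-\varphi sd+2\varphi s^2$ | 1.8202, 0.1172 | 1.7539, 0.2108 |
| $G_u$ | 4 | $-s$ | $(s+d)^2$ | 1.5616, 0.9701 | 1.6293, 0.9742 |
| $G_g$ | 4 | $-s$ | $s^2+d^2$ | 1, 0.6667 | 1.0541, 0.7194 |
| $H_u$ | 5 | $-s$ | $s^2-sd+d^2$ | 0.6180, 0.4472 | 0.6622, 0.5496 |
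| $H_g$ | 5 | | | 3.3028, 1.0365 | 3.3021, 1.1561 |
| Total | 30 states | | | 46.581, 18.030 | 47.084, 19.700 |

**TABLE II.** Axial orbitals for a fivefold axis (classes A–D) and a threefold axis (classes 1–6). The heights are $(n\cdot v,n\cdot v')$, with $r=1/\sqrt5$, $h_1=0.794654$ and $h_2=0.187592$. The counts include the inverted sites, where $\psi_n$ and $z$ change sign; a bar marks such a site. The double-bond neighbor follows the semicolon.

The last column gives the modulus of the hole orbital (3.2), in units of $(\sigma/20\sqrt5)^{1/2}$ for A–D and $(\sigma/36\sqrt5)^{1/2}$ for 1–6. On the fivefold axis, its bond products on C–C, C–D, double D–D and single D–D bonds are $(-\sigma,1,\varphi,-\varphi)/(20\sqrt5)$.

| Class | Heights | Count | Neighbors | $Z^{1/2}\psi_n$ | $Z^{3/2}z$ | Hole |
|---|---|---|---|---|---|---|
| A | $1,r$ | 10 | A, A; B | −0.30938 | −0.19467 | 0 |
| B | $r,1$ | 10 | C, C; A | 0.66164 | 0.07901 | 0 |
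| C | $r,r$ | 20 | B, D; C | 0.10885 | 0.11612 | 1 |
| D | $r,-r$ | 20 | C, D; $\bar{\rm D}$ | −0.78558 | −0.97891 | $\varphi$ |
| 1 | $h_1,h_1$ | 12 | 1, 2; 1 | 0.19342 | 0.04757 | 1 |
| 2 | $h_1,h_2$ | 12 | 1, 3; 4 | −0.41364 | −0.44909 | $\varphi^2$ |
| 3 | $h_1,-h_2$ | 6 | 2, 2; $\bar6$ | −0.78883 | −0.96189 | 0 |
| 4 | $h_2,h_1$ | 12 | 4, 5; 2 | 0.65272 | 0.46065 | $\sigma$ |
| 5 | $h_2,-h_2$ | 12 | 4, 6; $\bar5$ | −0.32952 | −0.46523 | $\varphi$ |
| 6 | $h_2,-h_1$ | 6 | 5, 5; $\bar3$ | −0.93659 | −0.78619 | 0 |
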